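\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diverg}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Closability of magnetic energies]{Closability of magnetic energies and Feynman-Kac-It\^o formulas for arbitrary regular Dirichlet forms}
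\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider magnetic energy forms over an arbitrary regular symmetric Dirichlet form, with singular and possibly matrix valued potentials. If the scalar form without magnetic field is bounded below, then the magnetic form is closable and its closure is the form of the Feynman-Kac-It\^o semigroup. No carr\'e du champ, jump kernel, Feller property or conservativeness is needed. A lower bound for the magnetic form itself is not enough: we construct $a\in L^2$ and $v\in L^1$ on $\R^3$ whose magnetic energy is nonnegative but not closable.
\end{abstract}
\maketitle

\section{Introduction}

A vector potential $a$ and an electric potential $v$ on $\R^3$ determine the energy
\begin{equation}\label{E:classical}
\E^{a,v}(f)=\frac12\int_{\R^3}|\nabla f+iaf|^2dx+\int_{\R^3}v|f|^2dx,\qquad f\in C_c^\infty(\R^3).
\end{equation}
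If this form is bounded below and closable, its closure defines a Hamiltonian $H^{a,v}$. For large classes of potentials the \emph{Feynman-Kac-It\^o formula}
\begin{equation}\label{E:classicalFKI}
e^{-tH^{a,v}}f(x)=\EE_x\big[e^{iS_t-\int_0^tv(Y_s)ds}f(Y_t)\big]
\end{equation}
holds, where $Y$ is Brownian motion and $S_t$ is the Stratonovich line integral of $a$. See \cite{BHL,Simon} for Euclidean domains, \cite{G} for vector bundles over manifolds and \cite{GKS,GMT} for graphs.

Hinz \cite{H} gave a meaning to (\ref{E:classical}) and to the right hand side of (\ref{E:classicalFKI}) when $Y$ is the Hunt process of a conservative regular Dirichlet form $(\E,\F)$ and $a$ is a square integrable $1$-form in the sense of Cipriani and Sauvageot \cite{CS}. For $v$ bounded below, the path integral defines a semigroup with a closed form $\Q^{a,v}$. His main result, \cite[Theorem 9.2]{H}, says that $\Q^{a,v}$ extends the restriction of $\E^{a,v}$ to a space $\mathcal{C}_L$ of compactly supported functions in the domain of the Feller generator. It assumes a carr\'e du champ, a jump kernel, the Feller property, the density of $\mathcal{C}_L$, and that $a$ has a square integrable divergence. It does not decide whether the extension is the closure. Singular energy measures, which are typical for fractals, are excluded. For these, closability was obtained by perturbation arguments under conditions on the potential or on the measure, \cite{HR,HT}.

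In Theorem \ref{T:main} we remove all these assumptions and identify $\Q^{a,v}$ as the closure. The Dirichlet form is only assumed to be regular. The magnetic potential may be matrix valued, and its energy measure need only be smooth. The electric potential may be a Hermitian matrix $V$ of signed smooth measures. If $\nu$ denotes its lowest eigenvalue, the one remaining hypothesis is
\begin{equation}\label{E:H}
f\mapsto\E(f)+\int_X|f|^2d\nu\quad\text{is bounded below on }\F\cap L^2(X,|\nu|).\tag{H}
\end{equation}
Critical potentials, whose negative part has relative form bound one, are included. For scalar electric potentials (\ref{E:H}) is necessary and sufficient for the conclusion to hold for all $a$, Corollary \ref{C:iff}.

A magnetic field can make a form bounded below when (\ref{E:H}) fails. It is therefore natural to ask whether every magnetic energy that is bounded below is closable. For $a=0$ and scalar potentials this is true, Theorem \ref{T:scalar}. In Theorem \ref{T:counter} we show that in general it is false, already for (\ref{E:classical}) with compactly supported $a\in L^2$ and $v\in L^1$.

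The following results are closest to ours. For $a=0$, Albeverio and Ma \cite{AM} showed that under (\ref{E:H}) the Feynman-Kac semigroup belongs to the largest closed form \emph{below} the energy. Takeda and Uemura \cite{TU} gave a sufficient condition on the measure for this form to be the closure. On weighted graphs Schmidt \cite{Sch} proved closability beyond the perturbative range, with an optimal result for $a=0$, and passed to magnetic forms by domination. Recently Misumi \cite{M} associated a stochastic transport with each closed bundle form that satisfies a Kato inequality relative to a quasi-regular Dirichlet form, and treated perturbations by potentials and jumps. His bundles are more general than ours, but the closed form is part of his data. Here the data are $a$ and $V$, and the existence of the closed form is what has to be proved.

Section \ref{S:forms} defines the energies, and Section \ref{S:electric} treats the case $a=0$. In Section \ref{S:transport} we construct the matrix analog of $e^{iS_t}$, and in Section \ref{S:FKI} the semigroup. Section \ref{S:ident} contains the main theorem and Section \ref{S:counter} the counterexample.

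\section{Dirichlet forms, $1$-forms and magnetic energies}\label{S:forms}

Let $X$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Let $(\E,\F)$ be a regular symmetric Dirichlet form on $L^2(X,\mu)$, \cite{CF,FOT}, with generator $L$ and semigroup $(P_t)_{t>0}$. We use quasi-continuous versions and set $\mathcal{C}:=\F\cap C_c(X)$. The Beurling-Deny formula reads
\[\E(f)=\E_c(f)+\int|f(y)-f(x)|^2J(d(x,y))+\int_X|f|^2d\kappa.\]
Forms and operators act on $\CC^n$-valued functions componentwise. For matrices, $|\cdot|$ is the Hilbert-Schmidt norm and $\|\cdot\|_{\op}$ the operator norm.

A \emph{nest} is an increasing sequence of closed sets $F_k$ such that the elements of $\F$ vanishing outside some $F_k$ are dense in $\F$. The termwise intersection of two nests is a nest. A positive Borel measure $\rho$ is \emph{smooth} if it charges no set of zero capacity and is finite on the members of a nest. We then give $\F^\rho:=\F\cap L^2(X,\rho)$ the Hilbert norm $(\E(f)+\int|f|^2d(\mu+\rho))^{1/2}$. A \emph{signed smooth measure} is a formal difference $\nu=\nu_+-\nu_-$ of mutually singular smooth measures.

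Let $\Gamma_c$ denote the energy measures of $\E_c$, normalized by $\Gamma_c(f)(X)=\E_c(f)$. Let $\HH_c$ be the real Hilbert space generated by the symbols $g\partial_cf$, $f,g\in\mathcal{C}$, with
\[\langle g\partial_cf,g'\partial_cf'\rangle=\int_X gg'\,d\Gamma_c(f,f'),\]
see \cite{CS,H,HRT}. Each $\omega\in\HH_c$ has a finite smooth energy measure $\Gamma_c(\omega)$ and can be multiplied by any $g\in L^2(X,\Gamma_c(\omega))$, with $\|g\omega\|^2=\int g^2d\Gamma_c(\omega)$. The \emph{space of $1$-forms} $\HH$, called $\HH_a$ in \cite{H}, is the orthogonal sum of $\HH_c$ and the space of antisymmetric functions in $L^2(J)$. We write its elements as $a=(a_c,a_j)$. For $f\in\F$ we set $\partial f:=(\partial_cf,\,f(y)-f(x))$, and $\partial^*$ is the adjoint of $\partial$ as an operator from $L^2(X,\mu)$ to $\HH$.

Let $\HH_n$ be the tensor product of $\HH$ with the space of Hermitian $n\times n$ matrices. For $a\in\HH_n$ and closed $F\subset X$ put
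\[\Gamma(a)(dx):=\Gamma_c(a_c)(dx)+\int_{y\in X}|a_j(x,y)|^2J(d(x,y)),\qquad a|_F:=(\one_Fa_c,\one_{F\times F}a_j),\]
where $\Gamma_c(a_c)$ is summed over the components in an orthonormal basis.

\begin{definition}
A \emph{magnetic potential} $a$ of rank $n$ is given by a nest $(F_k)_k$ and elements $a^k\in\HH_n$ such that $a^k=a^l|_{F_k}$ for $k\le l$ and $\Gamma(a):=\sup_k\Gamma(a^k)$ is smooth. For closed $F\subset F_k$ we write $a|_F:=a^k|_F$.

An \emph{electric potential} of rank $n$ is a product $V=v\rho$ of a smooth measure $\rho$ and a Borel function $v$ with values in the Hermitian $n\times n$ matrices, $\|v\|_{\op}\le1$. Its \emph{lowest eigenvalue} is the signed smooth measure $\nu:=\lambda_{\min}(v)\rho$.
\end{definition}

Enlarging $\rho$ and adjusting $v$, we always assume $\rho\ge\Gamma(a)$. On $\D:=\F^\rho\otimes\CC^n$ we define the \emph{magnetic energy}
\begin{align*}
\E^a(f)&:=\|\partial_cf+ia_cf\|^2+\int|e^{ia_j(x,y)}f(y)-f(x)|^2J(d(x,y))+\int_X|f|^2d\kappa,\\
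\E^{a,V}(f)&:=\E^a(f)+\int_X\langle vf,f\rangle d\rho,
\end{align*}
where $a_cf:=\lim_ka^k_cf$ and $a_j:=\lim_ka_j^k$. In the situation of \cite{H} this is the form studied there, see \cite[Lemma 4.3]{H}. Since $|e^{iA}-e^{iA'}|\le|A-A'|$ for Hermitian matrices,
\begin{equation}\label{E:formbound}
|\E^a(f)^{1/2}-\E^b(f)^{1/2}|\le\|f\|_{L^2(X,\Gamma(a-b))}.
\end{equation}
Taking $b=0$ we see that $\E^{a,V}$ is continuous on $\D$.

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] Every $a\in\HH_n$ is a magnetic potential, and every locally integrable Hermitian matrix function defines an electric potential. In this case $\rho$ can be chosen Radon.
\item[(ii)] For Brownian motion, any vector field that is locally square integrable outside a closed polar set is a magnetic potential. This includes Aharonov-Bohm potentials.
\end{enumerate}
\end{examples}

\section{Additive functionals and electric potentials}\label{S:electric}

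Let $Y$ be the associated Hunt process in canonical representation, with filtration $(\mathcal{G}_t)_{t\ge0}$, shifts $\theta_t$ and lifetime $\zeta$. Functions on $X$ or $X\times X$ are zero when an argument is the cemetery. The time reversal is given by $r_t(\omega)(s):=\omega((t-s)-)$, $0\le s\le t$. Identities between functionals of the path up to time $t$ are understood $\PP_\mu$-a.e.\ on $\{t<\zeta\}$. Convergence in probability refers to $\PP_{g\mu}$ with a bounded probability density $g>0$. We write
\[\|Z\|_t^2:=\EE_\mu[|Z|^2;\,t<\zeta],\qquad\Omega_t^F:=\{Y_s\in F\text{ for all }s\le t\}.\]
Let $A^\beta$ be the positive continuous additive functional (PCAF) with smooth Revuz measure $\beta$. For signed smooth $\nu$ put $A^\nu:=A^{\nu_+}-A^{\nu_-}$ and
\[P_t^\nu f(x):=\EE_x[e^{-A_t^\nu}f(Y_t);\,t<\zeta].\]
We use the following known facts.

\begin{enumerate}
\item[(A)] On $\mathcal{G}_t\cap\{t<\zeta\}$ the measure $\PP_\mu$ is invariant under $r_t$, and $A_t^\beta\circ r_t=A_t^\beta$, \cite{CFKZ,Fi}.
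\item[(B)] For Borel $g\ge0$ we have $\EE_{g\mu}[A_t^\beta]=\int_0^t\int P_sg\,d\beta\,ds$. In particular, $t^{-1}\EE_\mu[A_t^\beta]$ increases to $\beta(X)$ as $t\downarrow0$. There is a nest such that each $\beta_k:=\one_{F_k}\beta$ is finite with bounded $1$-potential, and then $\EE_\mu[(A_t^{\beta_k})^2]=o(t)$, \cite[Sections 2.2, 5.1, 5.2]{FOT}.
\item[(C)] For any nest, $\Omega_t^{F_k}$ increases to $\{t<\zeta\}$ up to a null set. If $F$ is closed and $0\le\phi\in\F$ vanishes q.e.\ outside $F$, then
\[\EE_\mu[\phi(Y_0)\phi(Y_t);\,(\Omega_t^F)^c]=o(t).\]
This holds because the form of the process killed on leaving $F$ is the restriction of $\E$ to the functions vanishing outside $F$, \cite[Section 4.4]{FOT}, \cite[Chapter 3]{CF}.
\item[(D)] For any nest, the bounded elements of $\F^\beta$ vanishing q.e.\ outside some $F_k$ are dense in $\F^\beta$. If $\beta$ is Radon, $\mathcal{C}$ is dense in $\F^\beta$, \cite[Section 5.1]{CF}, \cite[Section 6.1]{FOT}.
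\item[(E)] Condition (\ref{E:H}) holds if and only if $(P^\nu_t)_{t>0}$ is a strongly continuous semigroup on $L^2(X,\mu)$. Its form $\Q^\nu$ is then the largest closed form below $(\E^{0,\nu},\F^{|\nu|})$, \cite[Theorem 4.1]{AM}.
\end{enumerate}

We first show that no energy is lost in (E).

\begin{theorem}\label{T:scalar}
Let $\nu$ be a signed smooth measure satisfying (\ref{E:H}), and let $\rho\ge|\nu|$ be smooth. Then $\Q^\nu=\E^{0,\nu}$ on $\F^\rho$. In particular, $(\E^{0,\nu},\F^{|\nu|})$ is closable. Moreover, $\dom\Q^{\nu+\eps\rho}=\F^\rho$ for all $\eps>0$.
\end{theorem}

\begin{proof}
Choose $c>0$ with $\E^{0,\nu}(f)+c\|f\|_2^2\ge\|f\|_2^2$. For $f\in\F^\rho$ we have
\[\E^{0,\nu+\eps\rho}(f)+c\|f\|_2^2\ge\|f\|_2^2+\eps\int|f|^2d\rho,\qquad\E(f)\le\E^{0,\nu+\eps\rho}(f)+\int|f|^2d\rho.\]
Hence on $\F^\rho$ the form norm of $\E^{0,\nu+\eps\rho}$ is equivalent to the norms of $\F^\rho$ and of $\F^{|\nu+\eps\rho|}$. By (D) the first space is dense in the second, so they coincide and the form is closed. By (E) it equals $\Q^{\nu+\eps\rho}$.

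Put $R_t:=e^{-ct}P_t^\nu$ and $R_t^\eps:=e^{-ct}P_t^{\nu+\eps\rho}$ for $0<\eps\le1$. These operators have norm at most $e^{-t}$, and $R_t-R_t^\eps$ preserves positivity. Given $g\in L^2(X,\mu)$, set
\[f:=\int_0^\infty R_t^1g\,dt,\qquad h_\eps:=\int_0^\infty R_t^\eps|g|\,dt,\qquad h:=\int_0^\infty R_t|g|\,dt.\]
Then $f\in\F^\rho\subset\dom\Q^\nu$ and $|f|\le h_\eps\le h$. Therefore
\[\langle(R_t-R_t^\eps)f,f\rangle\le\langle(R_t-R_t^\eps)h,h_\eps\rangle=\langle R_th-h,h_\eps\rangle-\langle h,R_t^\eps h_\eps-h_\eps\rangle.\]
Dividing by $t$ and letting $t\to0$ gives
\[\E^{0,\nu+\eps\rho}(f)-\Q^\nu(f)\le\langle|g|,h-h_\eps\rangle.\]
Since $A_t^\rho<\infty$ for $t<\zeta$, we have $h_\eps\uparrow h$ as $\eps\downarrow0$. Thus $\E^{0,\nu}(f)\le\Q^\nu(f)$, and equality holds by (E). The functions $f$ make up the operator domain of $\Q^{\nu+\rho}$, which is dense in $\F^\rho$. Both forms are continuous on $\F^\rho$, so they agree there.
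\end{proof}

For $\nu=-\kappa$ we recover the known closability of $f\mapsto\|\partial f\|^2$ on $\F$. Consequently
\begin{equation}\label{E:dense}
\dom\partial^*\text{ is dense in }\HH.
\end{equation}

\section{Time reversal and parallel transport}\label{S:transport}

Let $f(Y_t)-f(Y_0)=M_t^f+N_t^f$ be Fukushima's decomposition for $f\in\F$. With $a\in\HH$ one associates a martingale additive functional $M=\Theta(a)$, \cite{H,HRT,N}. Its continuous part is determined by $\Theta(g\partial_cf)=\int g(Y_{s-})dM_s^{f,c}$, its jumps are $a_j(Y_{s-},Y_s)$, and $\langle M\rangle$ has Revuz measure $2\Gamma(a)$. Let $w\in\F$ solve $\E(w,h)+\langle w,h\rangle=\langle a,\partial h\rangle$ for all $h\in\F$. The \emph{Stratonovich line integral} of $a$, as in \cite{H,N}, is
\[S_t^a:=M_t+N_t^w-\int_0^tw(Y_s)ds.\]
If $a\in\dom\partial^*$, then $S_t^a=M_t-\int_0^t\partial^*a(Y_s)ds$ is a semimartingale. For all $a\in\HH$, \cite[Theorem 3.6]{CFKZ} and the antisymmetry of $a_j$ give $S_t^a=\frac12(M_t-M_t\circ r_t)$. By (A) and (B) it follows that
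\begin{equation}\label{E:odd}
S_t^a\circ r_t=-S_t^a,\qquad\|S_t^a\|_t\le\sqrt{2t}\,\|a\|.
\end{equation}
All this extends componentwise to $\HH_n$.

The line integral is local: if $F$ is closed and $a|_F=0$, then $S_t^a=0$ on $\Omega_t^F$. Indeed, on this $r_t$-invariant event $\langle M^c\rangle_t$ vanishes, and hence so do $M_t^c$ and $M_t^c\circ r_t$. The line integral of $a_j\one_{\{|a_j|>\eps\}}$ is the plain sum of this function over the jumps of $Y$, because the compensator is even by (A). The sum vanishes on $\Omega^F_t$, and (\ref{E:odd}) allows us to let $\eps\to0$.

By locality and (C) we can define $S^a$ on $[0,\zeta)$ for every magnetic potential, setting $S_t^a:=S_t^{a^k}$ on $\Omega_t^{F_k}$. Consider the products, ordered from left to right,
\[\Pi^a_{t,m}:=\prod_{k=1}^m\exp\big(i(S^a_{kt/m}-S^a_{(k-1)t/m})\big).\]

\begin{theorem}\label{T:transport}
For every magnetic potential $a$ there is an adapted c\`adl\`ag process $U=U^a$ on $[0,\zeta)$ with values in the unitary group $\mathrm{U}(n)$ such that $U_0=I$ and $\Pi_{t,m}^a\to U_t$ in probability on $\{t<\zeta\}$ for each $t>0$. It satisfies
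\begin{equation}\label{E:cocycle}
U_{t+s}=U_t\,(U_s\circ\theta_t),\qquad U_t\circ r_t=U_t^*.
\end{equation}
If $a|_F=b|_F$, then $U^a=U^b$ up to time $t$ on $\Omega_t^F$. For $a,b\in\HH_n$,
\begin{equation}\label{E:Lip}
\Big\|\sup_{s\le t}|U_s^a-U_s^b|\Big\|_t\le6\sqrt t\,\|a-b\|.
\end{equation}
\end{theorem}

For $n=1$ we simply have $U_t=e^{iS^a_t}$. For $n>1$ this is a statement of Wong-Zakai type, compare \cite{BaHL}. We deduce it from the next lemma, which applies Ball's Markov type inequality \cite{Ball} to a chain on the frame bundle. We include the forward-backward martingale proof of that inequality, due to Naor, Peres, Schramm and Sheffield \cite{NPSS} and going back to Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{L:type}
Let $u,u'$ be $\mathcal{G}_h$-measurable and unitary on $\{h<\zeta\}$, with $u\circ r_h=u^*$ and $u'\circ r_h=(u')^*$. Put $u_{(k)}:=u\,(u\circ\theta_h)\cdots(u\circ\theta_{(k-1)h})$, and define $u'_{(k)}$ likewise. Then
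\[\Big\|\max_{k\le m}|u_{(k)}-u'_{(k)}|\Big\|_{mh}\le4\sqrt m\,\|u-u'\|_h.\]
\end{lemma}

\begin{proof}
Define a Markov chain $(Z_k)_k$ on $X\times\mathrm{U}(n)^2$ as follows. From $(x,g,g')$ run $Y$ for time $h$. Move to $(Y_h,gu,g'u')$ if $h<\zeta$, and otherwise stay at $(x,g,g')$. By (A) and the invariance of Haar measure, the chain is reversible for the product of $\mu$ and two normalized Haar measures. We start it from this measure.

Let $\Phi(x,g,g'):=g(g')^*$ and $\Phi_k:=\Phi(Z_k)$. Each increment $\Phi_{k+1}-\Phi_k$ has $L^2$-norm $\delta:=\|u-u'\|_h$. On the event that the first $m$ runs survive, their concatenation has law $\PP_\mu(\,\cdot\,;mh<\zeta)$, and $|\Phi_k-\Phi_0|=|u_{(k)}-u'_{(k)}|$.

Let $T$ be the transition operator of the chain. For $1\le k<m$, the variables
\[d_k:=\Phi_{k+1}-T\Phi(Z_k),\qquad d_k':=\Phi_{k-1}-T\Phi(Z_k)\]
are forward and backward martingale differences, respectively, with $L^2$-norms at most $\delta$. For $0\le l<m$ we have
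\[2(\Phi_{l+1}-\Phi_0)=\sum_{k=1}^ld_k-\sum_{k=1}^ld_k'+(\Phi_{l+1}-\Phi_l)+(\Phi_1-\Phi_0).\]
We apply Doob's inequality conditionally on $Z_0$ and on $Z_m$, respectively. The maxima over $l$ of the four terms then have $L^2$-norms at most $2\sqrt m\delta$, $3\sqrt m\delta$, $\sqrt m\delta$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:transport}]
Suppose first that the components of $a$ are in $\dom\partial^*$, so that $S=S^a$ is a semimartingale on $[0,\infty)$. Let $U$ solve
\begin{equation}\label{E:SDE}
U_t=I+\int_0^tU_{s-}dZ_s,\qquad Z_t:=iS_t-\tfrac12\langle M^c,M^c\rangle_t+\sum_{s\le t}(e^{i\Delta S_s}-I-i\Delta S_s),
\end{equation}
where the bracket is formed with the matrix product. For semimartingales the convergence $\Pi^a_{t,m}\to U_t$ in probability is classical, \cite{Em}. To recall the reason, the interpolated product solves (\ref{E:SDE}) with a driver given on each partition interval $(t_k,t_{k+1}]$ by $e^{-i(S_{s-}-S_{t_k})}\,d\,e^{i(S_s-S_{t_k})}$. By It\^o's formula and dominated convergence this driver tends to $Z$ in the semimartingale topology, and the solution depends continuously on the driver. In particular, $U$ is unitary.

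For any $a,b\in\HH_n$ apply Lemma \ref{L:type} with $h=t/m$, $u=\exp(iS_h^a)$ and $u'=\exp(iS_h^b)$. By (\ref{E:odd}),
\begin{equation}\label{E:discreteLip}
\Big\|\max_{k\le m}|\Pi^a_{kh,k}-\Pi^b_{kh,k}|\Big\|_t\le4\sqrt m\sqrt{2h}\,\|a-b\|\le6\sqrt t\,\|a-b\|.
\end{equation}
If both $a$ and $b$ have components in $\dom\partial^*$, let $m\to\infty$ along powers of two. Fatou's lemma and right continuity yield (\ref{E:Lip}). By (\ref{E:dense}), the map $a\mapsto U^a$ extends to $\HH_n$ with (\ref{E:Lip}) preserved, and the limits are c\`adl\`ag and unitary. The products still converge because (\ref{E:discreteLip}) is uniform in $m$.

Locality is inherited from the products, and it defines $U^a$ for general magnetic potentials. The second identity in (\ref{E:cocycle}) is also inherited from the products, as is the first when $s/t$ is rational. Right continuity in $s$ gives the first identity in general.
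\end{proof}

\section{Feynman-Kac-It\^o formula}\label{S:FKI}

Let $a$ and $V=v\rho$ be as in Section \ref{S:forms}. Write $B:=A^\rho$ and $v_s:=U_sv(Y_s)U_s^*$. For $t<\zeta$ let
\begin{equation}\label{E:Dyson}
K_t:=\sum_{l\ge0}(-1)^l\int_{0<s_1<\dots<s_l<t}v_{s_1}\cdots v_{s_l}\,dB_{s_1}\cdots dB_{s_l},\qquad W_t:=K_tU_t.
\end{equation}
Thus $dK_t=-K_tv_t\,dB_t$. Differentiating $|K_t^*z|^2$ for $z\in\CC^n$ shows that
\begin{equation}\label{E:Wbound}
\|W_t\|_{\op}=\|K_t\|_{\op}\le e^{-A_t^\nu}.
\end{equation}
We define
\begin{equation}\label{E:FKI}
P_t^{a,V}f(x):=\EE_x[W_tf(Y_t);\,t<\zeta]\quad\text{for $\mu$-a.e. }x.
\end{equation}
For $n=1$ we have $W_t=e^{iS_t^a-A_t^\nu}$, so (\ref{E:FKI}) extends the formula in \cite{H}.

\begin{lemma}\label{L:semigroup}
Under (\ref{E:H}), $(P_t^{a,V})_{t>0}$ is a strongly continuous semigroup of bounded self-adjoint operators on $L^2(X,\mu;\CC^n)$, and $|P_t^{a,V}f|\le P_t^\nu|f|$.
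\end{lemma}

\begin{proof}
The inequality follows from (\ref{E:Wbound}), and boundedness from (E). By (\ref{E:cocycle}) we have $K_{t+s}=K_tU_t(K_s\circ\theta_t)U_t^*$, that is, $W_{t+s}=W_t(W_s\circ\theta_t)$. The Markov property now gives the semigroup law.

Also by (\ref{E:cocycle}), $U_s\circ r_t=U_t^*U_{t-s}$ for rational $s<t$, hence for all but countably many $s<t$. Therefore $v_s\circ r_t=U_t^*v_{t-s}U_t$ outside a countable set. By (A), $B_s\circ r_t=B_t-B_{t-s}$. Inserting this in (\ref{E:Dyson}) gives $K_t\circ r_t=U_t^*K_t^*U_t$ and $W_t\circ r_t=W_t^*$. With (A) this proves self-adjointness.

For continuous compactly supported $f$ and $g$, the variables $\langle W_tf(Y_t),g(Y_0)\rangle$ tend to $\langle f,g\rangle(Y_0)$ as $t\to0$. Their majorants $e^{-A_t^\nu}|f|(Y_t)|g|(Y_0)$ converge pointwise and, by (E), together with their $\PP_\mu$-integrals. By generalized dominated convergence the semigroup is weakly continuous at zero, and hence strongly continuous.
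\end{proof}

Let $\Q^{a,V}$ be the closed form of this semigroup. Thus
\[\Q^{a,V}(f)=\lim_{t\to0}t^{-1}\langle f-P_t^{a,V}f,f\rangle,\]
and $f\in\dom\Q^{a,V}$ if and only if these quotients are bounded above.

\begin{lemma}\label{L:finite}
If $a\in\HH_n$ and $f\in\F\otimes\CC^n$ is bounded, then $f\in\dom\Q^{a,0}$ and $\Q^{a,0}(f)=\E^a(f)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded with components in $\dom L$. Put $\xi_t^a:=U_tf(Y_t)-f(Y_0)$, the first term being zero for $t\ge\zeta$. We claim that
\begin{equation}\label{E:smalltime}
\lim_{t\to0}t^{-1}\EE_\mu[|\xi_t^a|^2]=2\E^a(f)-\int_X|f|^2d\kappa.
\end{equation}
By (\ref{E:Lip}), $(t^{-1}\EE_\mu[|\xi^a_t|^2])^{1/2}$ is Lipschitz in $a$, uniformly in $t$. In view of (\ref{E:formbound}) and (\ref{E:dense}) we may therefore assume that $U$ is given by (\ref{E:SDE}).

In the rest of the proof brackets are summed over components. The product rule and compensation of the jumps give $\xi^a=m+D$. Here $m$ is a martingale with $\langle m\rangle\le C(\langle M\rangle+\langle M^f\rangle)$, and $D$ is continuous with variation on $[0,t]$ at most
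\[G_t:=C\Big(\langle M\rangle_t+\langle M^f\rangle_t+\int_0^t(|\partial^*a|+|Lf|)(Y_s)ds\Big).\]
The two brackets have finite Revuz measures, and the last integrand is given by an $L^2$-function. So for each $\eps>0$, (B) provides a splitting $G=G'+G''$ into PCAFs with
\[\EE_\mu[(G_t')^2]=o(t),\qquad\EE_\mu[G_t'']\le\eps t.\]
The variable $\bar\xi_t:=\sup_{s\le t}|\xi^a_s|$ is at most $2\|f\|_\infty$. Hence $\bar\xi_t^2\le C(\sup_{s\le t}|m_s|^2+(G_t')^2+G_t'')$, and Doob's inequality gives $\EE_\mu[\bar\xi_t^2]=O(t)$. By Cauchy-Schwarz,
\[\EE_\mu[\bar\xi_tG_t]\le o(t)+2\|f\|_\infty\eps t.\]
As $\eps$ is arbitrary, $\EE_\mu[\bar\xi_tG_t]=o(t)$. It\^o's formula for $|\xi^a|^2$ now shows that
\[\EE_\mu[|\xi_t^a|^2]=\EE_\mu\big[[\xi^a]_t\big]+o(t).\]

The continuous martingale part of $\xi^a$ is $\int U_{s-}\,d\Theta(\partial_cf+ia_cf)_s$, and the jumps of $\xi^a$ are
\[U_{s-}\big(e^{ia_j(Y_{s-},Y_s)}f(Y_s)-f(Y_{s-})\big).\]
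The unitary factors drop out of $[\xi^a]$. In the L\'evy system formula, \cite[Section 5.3]{FOT}, jumps within $X$ are governed by $2J$ and jumps to the cemetery by $\kappa$. So the compensator of $[\xi^a]$ is a PCAF whose Revuz measure has mass $2\E^a(f)-\int|f|^2d\kappa$. Now (B) yields (\ref{E:smalltime}).

We have $\EE_\mu[|\xi_t^a|^2]-\EE_\mu[|\xi_t^0|^2]=2\langle P_tf-P_t^{a,0}f,f\rangle$, so (\ref{E:smalltime}) proves the lemma for this $f$. For general bounded $f\in\F\otimes\CC^n$, the functions $k(k-L)^{-1}f$ are uniformly bounded and converge to $f$ in $\F\otimes\CC^n$. A subsequence converges q.e., hence in $L^2(X,\Gamma(a))$. The lemma follows from (\ref{E:formbound}) and the closedness of $\Q^{a,0}$.
\end{proof}

\section{Identification and closability}\label{S:ident}

\begin{theorem}\label{T:main}
Let $(\E,\F)$ be a regular symmetric Dirichlet form. Let $a$ be a magnetic and $V=v\rho$ an electric potential of rank $n$, with $\rho\ge\Gamma(a)$. Assume that the lowest eigenvalue $\nu$ of $V$ satisfies (\ref{E:H}). Then $(\E^{a,V},\D)$ is bounded below and closable, and its closure is $\Q^{a,V}$. In other words, the Hamiltonian $H^{a,V}$ of the closure satisfies
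\[e^{-tH^{a,V}}f(x)=\EE_x[W_tf(Y_t);\,t<\zeta]\]
$\mu$-a.e.\ for all $f\in L^2(X,\mu;\CC^n)$ and $t>0$. If $\rho$ is Radon, then $\mathcal{C}\otimes\CC^n$ is also a form core.
\end{theorem}

Combining the theorem with (E), and taking $a=0$ for the converse, we obtain the following.

\begin{corollary}\label{C:iff}
For a signed smooth measure $\nu$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition (\ref{E:H}) holds.
\item[(ii)] The operators $P_t^\nu$ form a strongly continuous semigroup on $L^2(X,\mu)$.
\item[(iii)] For every magnetic potential $a$ of any rank, $\E^{a,\nu I}$ is bounded below and closable, and the semigroup of its closure is given by (\ref{E:FKI}).
\end{enumerate}
\end{corollary}

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] For every regular Dirichlet form and every $a\in\HH$, the form $(\E^a,\mathcal{C})$ is closable and its semigroup is $\EE_x[e^{iS_t^a}f(Y_t)]$. This applies to Brownian motions on Sierpinski gaskets and carpets.
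\item[(ii)] For (\ref{E:classical}) one may take any $a\in L^2_{\mathrm{loc}}$ and any $v\in L^1_{\mathrm{loc}}$ with $v\ge-\frac18|x|^{-2}$. The constant is the critical one in Hardy's inequality.
\end{enumerate}
\end{examples}

\begin{remark}
Since $\D$ is a core, a function $f\in\D$ lies in $\dom H^{a,V}$ exactly when $\E^{a,V}(f,\cdot)$ is $L^2$-bounded on $\D$, and $H^{a,V}f$ then represents this functional. This is the general weak form of the expression for the Hamiltonian in \cite[Theorem 9.2]{H}. The inclusion $\mathcal{C}_L\subset\dom H^{a,v}$ stated there needs additional integrability. Already for (\ref{E:classical}) with $a=0$ and $v\ge0$, a test function $f$ is in the operator domain only if $vf\in L^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $0\le\phi\in\F^\rho$ write
\[\EE_t^\phi[Z]:=t^{-1}\EE_\mu[\phi(Y_0)\phi(Y_t)Z;\,t<\zeta].\]
By Theorem \ref{T:scalar}, $\EE_t^\phi[1-e^{-A_t^\beta}]\to\int\phi^2d\beta$ as $t\to0$ for each $\beta\in\{\nu,\nu_+,|\nu|,\rho\}$. Consider
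\[\eta_t:=e^{-A_t^\nu}-2e^{-A_t^{\nu_+}}+e^{-A_t^{|\nu|}}=2e^{-A_t^{\nu_+}}\big(\cosh A_t^{\nu_-}-1\big)\ge0.\]
Using $\nu-2\nu_++|\nu|=0$, the inequality $s\wedge1\le2(1-e^{-s})$ and (\ref{E:Wbound}), we obtain
\begin{equation}\label{E:eta}
\EE_t^\phi[\eta_t]\to0,\qquad\EE_t^\phi[B_t\wedge1]=O(1),\qquad\|K_t\|_{\op}\le2+\eta_t.
\end{equation}

\emph{Step 1: $\Q^{a,V}$ extends $(\E^{a,V},\D)$.} Intersect the nest defining $a$ with a nest for $\rho$ as in (B), and let $F$ be a member of the resulting nest. Let $f\in\D$ be bounded and vanish q.e.\ outside $F$, and put $\phi:=|f|$. Set
\[\hat a:=a|_F\in\HH_n,\qquad\hat U:=U^{\hat a},\qquad\hat B:=A^{\one_F\rho},\qquad\hat A_t:=\int_0^tv(Y_s)d\hat B_s.\]
We claim that on $\{t<\zeta\}$
\begin{equation}\label{E:expansion}
\|W_t-\hat U_t+\hat A_t\|_{\op}\le5\hat B_t^2+3\hat B_t\sup_{s\le t}|\hat U_s-I|+\eta_t+4\cdot\one_{(\Omega_t^F)^c}.
\end{equation}
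On $\Omega_t^F$ we have $U=\hat U$ and $B=\hat B$ up to time $t$. If in addition $\hat B_t\le1$, the terms with $l\ge2$ in (\ref{E:Dyson}) contribute at most $\hat B_t^2$ to $W_t$. The term with $l=1$ differs from $-\hat A_t$ by at most $3\hat B_t\sup_{s\le t}|\hat U_s-I|$. In all other cases we use (\ref{E:eta}) to bound the left hand side by $3+\eta_t+\hat B_t\le4+\eta_t+\hat B_t^2$. This suffices both if $\hat B_t>1$ and on $(\Omega_t^F)^c$, and (\ref{E:expansion}) follows.

Apply $\EE_t^\phi$ to (\ref{E:expansion}). The first term tends to zero by (B). The second does so by (B), Cauchy-Schwarz and (\ref{E:Lip}) with $b=0$. The third does so by (\ref{E:eta}), and the fourth by (C). Hence
\[t^{-1}\langle f-P_t^{a,V}f,f\rangle=t^{-1}\langle f-P_t^{\hat a,0}f,f\rangle+t^{-1}\EE_\mu[\langle\hat A_tf(Y_t),f(Y_0)\rangle]+o(1).\]
By Lemma \ref{L:finite} the first summand tends to $\E^{\hat a}(f)$, which equals $\E^a(f)$ because $f$ vanishes outside $F$. In the second summand we may replace $f(Y_t)$ by $f(Y_0)$, since $\EE_\mu[|f(Y_t)-f(Y_0)|^2]=O(t)$ and $\EE_\mu[\hat B_t^2]=o(t)$. By (B) it then becomes
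\[\frac1t\int_0^t\int_F\sum_{k,l}v_{kl}\,P_s(f_l\overline{f_k})\,d\rho\,ds.\]
For bounded quasi-continuous $g$ we have $P_sg\to g$ q.e.\ as $s\to0$, and $\rho(F)<\infty$. The limit is therefore $\int\langle vf,f\rangle d\rho$, and $\Q^{a,V}(f)=\E^{a,V}(f)$.

By (D) the functions $f$ considered form a dense subspace of $\D$. Since $\E^{a,V}$ is continuous on $\D$ and $\Q^{a,V}$ is closed, Step 1 is complete. In particular, $\E^{a,V}$ is bounded below and closable.

\emph{Step 2: For $0<\eps\le1$ and $V_\eps:=V+\eps\rho I$ we have $\dom\Q^{a,V_\eps}\subset\D$.} The weight belonging to $V_\eps$ is $e^{-\eps B_t}W_t$. Let $f\in\dom\Q^{a,V_\eps}$ and $\phi:=|f|$. By Lemma \ref{L:semigroup},
\[\langle\phi-P_t^{\nu+\eps\rho}\phi,\phi\rangle\le\langle f-P_t^{a,V_\eps}f,f\rangle=O(t),\]
so $\phi\in\F^\rho$ by Theorem \ref{T:scalar}. It remains to show that $f\in\F\otimes\CC^n$.

Using (\ref{E:Dyson}) if $B_t\le1$ and (\ref{E:eta}) otherwise, we see that
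\[\|e^{-\eps B_t}W_t-U_t\|_{\op}\le4(B_t\wedge1)+\eta_t.\]
By (\ref{E:eta}) this gives $\langle f-P_t^{a,0}f,f\rangle=O(t)$, and hence $\|U_tf(Y_t)-f(Y_0)\|_t^2=O(t)$. Next apply Step 1 with $V=0$ to the functions $\phi e_l\in\D$, where $e_1,\dots,e_n$ is the standard basis. It shows that
\[\EE_t^\phi[|U_t-I|^2]=\frac2t\sum_l\langle(P_t-P_t^{a,0})\phi e_l,\phi e_l\rangle\to2\sum_l\big(\E^a(\phi e_l)-\E(\phi)\big)<\infty.\]
For unitary $U$ and $z,z'\in\CC^n$ we have
\[|z-z'|\le|Uz-z'|+|U-I|\min(|z|,|z'|).\]
Consequently $\|f(Y_t)-f(Y_0)\|_t^2=O(t)$. Finally,
\[\langle f-P_tf,f\rangle=\tfrac12\|f(Y_t)-f(Y_0)\|_t^2+\int_X\phi^2(1-P_t\one)d\mu,\]
and the last integral is at most $t\E(\phi)$. Thus $f\in\F\otimes\CC^n$.

\emph{Step 3: $\D$ is a core.} Fix $c$ as in the proof of Theorem \ref{T:scalar}. For $g\in L^2(X,\mu;\CC^n)$ put
\[u:=\int_0^\infty e^{-ct}P_t^{a,V}g\,dt,\qquad u_\eps:=\int_0^\infty e^{-ct}P_t^{a,V_\eps}g\,dt.\]
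By dominated convergence $u_\eps\to u$ in $L^2$, and by Step 2, $u_\eps\in\D$. Write $\Q_c:=\Q^{a,V}+c\|\cdot\|_2^2$. Step 1 applies to $V$ and, with $2\rho$ in place of $\rho$, to $V_\eps$. It gives
\[\Q_c(u_\eps)\le\Q^{a,V_\eps}(u_\eps)+c\|u_\eps\|_2^2=\langle g,u_\eps\rangle.\]
Therefore
\[\Q_c(u-u_\eps)=\langle g,u\rangle-2\langle g,u_\eps\rangle+\Q_c(u_\eps)\le\langle g,u-u_\eps\rangle\to0.\]
The functions $u$ make up the operator domain, which is a form core. Hence $\D$ is a form core. The last statement of the theorem follows from (D).
\end{proof}

\section{A nonnegative magnetic energy that is not closable}\label{S:counter}

\begin{theorem}\label{T:counter}
There are compactly supported $a\in L^2(\R^3;\R^3)$ with $\diverg a=0$ and $v\in L^1(\R^3;\R)$ such that the form (\ref{E:classical}) is nonnegative on $C_c^\infty(\R^3)$ and not closable in $L^2(\R^3)$.
\end{theorem}

Here the process and the magnetic potential satisfy all assumptions of \cite[Theorem 9.2]{H}, but no closed form extends the energy. The construction shrinks zero energy states, as in the theory of point interactions \cite{AGHH}. The magnetic field serves to produce a zero energy ground state with no monopole part.

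Throughout this section we write
\[q^{a,v}(f):=\int_{\R^3}\big(|\nabla f+iaf|^2+v|f|^2\big)dx=2\E^{a,v/2}(f).\]
By a \emph{pair} $(a,v)$ we mean real, bounded, compactly supported potentials with $\diverg a=0$. Let $\dot H^1\subset L^6$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|_2$. For a pair, $q^{a,v}$ is a bounded form on $\CC\oplus\dot H^1$. \emph{Dilation by $r>0$} replaces $a$, $v$, $f$ by $r^{-1}a(\cdot/r)$, $r^{-2}v(\cdot/r)$, $f(\cdot/r)$. It multiplies each of $q^{a,v}(f)$, $\|\nabla f\|_2^2$, $\|a\|_2^2$ and $\|v\|_1$ by $r$. We denote by $\mathsf{B}_R$ the open ball of radius $R$ about $0$, and by $O_\vartheta$ the rotation by the angle $\vartheta$ about the $x_3$-axis.

\begin{lemma}\label{L:resonator}
There are a pair $(b,w)$, a constant $c_*>0$ and a function $\psi\in\dot H^1$ with unbounded support and $\psi\circ O_\vartheta=e^{i\vartheta}\psi$ such that
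\begin{enumerate}
\item[(i)] $q^{b,w}(\psi,f)=0$ for all $f\in\CC\oplus\dot H^1$,
\item[(ii)] $q^{b,w}(u)\ge c_*\|\nabla u\|_2^2$ for all $u\in\dot H^1$ orthogonal to $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be an open solid torus of revolution about the $x_3$-axis whose closure lies in $\mathsf{B}_1$ and misses the axis. Let $\theta$ be the azimuthal angle. The field $b:=-\one_T\nabla\theta$ is divergence free. For $N\ge0$ let $q_N$ be the form of the pair $(b,N\one_{\mathsf{B}_1\setminus T})$. By the diamagnetic and Sobolev inequalities, $q_N(u)\ge q_0(u)\ge C^{-1}\|\nabla u\|_2^2$ on $\dot H^1$.

Let $\gamma_1(N)\le\gamma_2(N)$ be the first two min-max values of $q_N(u)/\int_T|u|^2$. They are eigenvalues, since $\dot H^1\to L^2(T)$ is compact. For $u=e^{i\theta}g$ with $g\in H_0^1(T)$ we have $q_N(u)=\|\nabla g\|_2^2$. Hence $\gamma_j(N)\le\lambda_j$, where $\lambda_1<\lambda_2$ are the first Dirichlet eigenvalues of $T$.

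As $N\to\infty$, the two eigenfunctions, orthonormal in $L^2(T)$, converge along subsequences weakly in $\dot H^1$ and strongly in $L^2(\mathsf{B}_1)$. The limits vanish on $\mathsf{B}_1\setminus T$, so their restrictions to $T$ are in $H^1_0(T)$. Lower semicontinuity shows that $\gamma_j(N)\to\lambda_j$. It also shows that the first limit equals $e^{i\theta}g_1$ on $T$, where $g_1$ is a Dirichlet ground state and thus rotation invariant.

For large $N$ the eigenvalue $\gamma_1(N)$ is therefore simple. By rotation invariance its eigenfunction satisfies $\psi\circ O_\vartheta=e^{im\vartheta}\psi$ for some integer $m$. If $N$ is large enough, then $m=1$, since otherwise $\psi$ would be orthogonal to $e^{i\theta}g_1$ in $L^2(T)$. Fix such an $N$ and put
\[w:=N\one_{\mathsf{B}_1\setminus T}-\gamma_1(N)\one_T.\]
On $\dot H^1$ the form $q^{b,w}$ is nonnegative with kernel $\CC\psi$. It is a compact perturbation of $\|\nabla u\|_2^2$, which gives (ii). Rotation invariance gives $q^{b,w}(\psi,1)=0$, and (i) follows. Finally, $\psi\in H^2_{\mathrm{loc}}$ and $|\Delta\psi|\le C(|\psi|+|\nabla\psi|)$. By unique continuation, \cite[Section 17.2]{Hor}, $\psi$ vanishes on no open set.
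\end{proof}

\begin{lemma}\label{L:cell}
For each $0<\eps<1$ there are a pair $(\hat a,\hat v)$, the uniform probability density $\hat\sigma$ of a ball on which $\hat a$ and $\hat v$ vanish, a function $\hat u\in C_c^\infty(\R^3)$ and $c>0$ such that
\begin{enumerate}
\item[(i)] $\|\hat a\|_2^2+\|\hat v\|_1\le\eps$,
\item[(ii)] $q^{\hat a,\hat v}(1+\hat u)\le-\frac13$,
\item[(iii)] $q^{\hat a,\hat v-\hat\sigma}(\alpha+u)\ge c\|\nabla u\|_2^2-(1+\eps)|\alpha|^2$ for all $\alpha\in\CC$ and $u\in\dot H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near infinity $\psi$ is harmonic, in $L^6$ and not identically zero. Let $\varphi$ be the first nonzero term of its expansion in spherical harmonics, homogeneous of degree $-l<0$. Then $\psi_r:=r^{-l}\psi(\cdot/r)$ tends to $\varphi$ locally uniformly on $\R^3\setminus\{0\}$ as $r\to0$. By homogeneity and $\varphi\circ O_\vartheta=e^{i\vartheta}\varphi$, the function $\varphi$ takes every nonzero complex value.

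For $\Lambda\ge2$ choose points $y_0,y_\pm$ with $\varphi(y_0)=1$ and $\varphi(y_\pm)=\pm\Lambda$. Put $p_\pm:=\Lambda^{-2}\pm(2\Lambda)^{-1}$. Then $|p_+|+|p_-|=\Lambda^{-1}$, and for $\alpha,\beta\in\CC$,
\[\sum_\pm p_\pm|\alpha+\beta\varphi(y_\pm)|^2=2\Lambda^{-2}|\alpha|^2+2\Re(\alpha\bar\beta)+2|\beta|^2.\]
At $(\alpha,\beta)=(1,-\frac12)$ this equals $2\Lambda^{-2}-\frac12$. Subtracting $|\alpha+\beta\varphi(y_0)|^2$ from it leaves $-(1-2\Lambda^{-2})|\alpha|^2+|\beta|^2$.

Take $\Lambda$ large, and take small disjoint balls about the three points, away from $0$. Spread the masses $p_\pm$ uniformly over the balls about $y_\pm$ to obtain a function $p$. Let $\sigma$ be the uniform probability density of the ball about $y_0$. If the balls are small enough, then $\|p\|_1\le\eps/2$ and
\begin{equation}\label{E:twobytwo}
\int p\,|1-\tfrac12\varphi|^2<-\tfrac25,\qquad\int(p-\sigma)|\alpha+\beta\varphi|^2\ge-(1+\tfrac\eps2)|\alpha|^2+\tfrac12|\beta|^2.
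\end{equation}

Now let $\lambda>0$ be small, $r:=\lambda^2$, and let $(b_r,w_r)$ be $(b,w)$ dilated by $r$. Below, $C$ does not depend on $\lambda$. First,
\[\|b_r\|_2^2+\|w_r+\lambda p\|_1\le C\lambda^2+\lambda\eps/2\le\lambda\eps.\]
Next, by Lemma \ref{L:resonator} (i) and (\ref{E:twobytwo}),
\[q^{b_r,w_r+\lambda p}(1-\tfrac12\psi_r)=r\,q^{b,w}(1)+\lambda\int p\,|1-\tfrac12\psi_r|^2<-\lambda/3.\]
This remains true if $-\frac12\psi_r$ is replaced by a test function close to it in $\dot H^1$.

Finally write $u\in\dot H^1$ as $\beta\psi_r+u'$ with $u'$ orthogonal to $\psi_r$. Lemma \ref{L:resonator} and scaling give
\[q^{b_r,w_r}(\alpha+u)=q^{b_r,w_r}(\alpha+u')\ge\tfrac{c_*}2\|\nabla u'\|_2^2-Cr|\alpha|^2.\]
By Sobolev's inequality,
\[\lambda\int(p-\sigma)|\alpha+u|^2\ge\lambda\int(p-\sigma)|\alpha+\beta\psi_r|^2-C\lambda\|\nabla u'\|_2\big(|\alpha|+|\beta|+\|\nabla u'\|_2\big).\]
We add these inequalities and use (\ref{E:twobytwo}), the convergence $\psi_r\to\varphi$ and Young's inequality. For small $\lambda$ we obtain
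\[q^{b_r,w_r+\lambda p-\lambda\sigma}(\alpha+u)\ge\tfrac{c_*}4\|\nabla u'\|_2^2+\tfrac\lambda4|\beta|^2-\lambda(1+\eps)|\alpha|^2.\]
Fix such a $\lambda$, so small that $b_r$ and $w_r$ vanish on the support of $\sigma$. Dilating $b_r$, $w_r+\lambda p$, $\lambda\sigma$ and the test function by $1/\lambda$ gives $\hat a$, $\hat v$, $\hat\sigma$ and $\hat u$.
\end{proof}

We need a local version of (iii). Given $f\in H^1(\mathsf{B}_R)$, let $\tilde f$ be the harmonic function with $f-\tilde f\in H_0^1(\mathsf{B}_R)$. For every $\tau>0$ and all sufficiently large $R$, independently of $f$,
\begin{multline}\label{E:local}
\int_{\mathsf{B}_R}\big(|\nabla f+i\hat af|^2+(\hat v-\hat\sigma)|f|^2\big)\\
\ge(1-\tau)\int_{\mathsf{B}_R}|\nabla\tilde f|^2+\frac c2\int_{\mathsf{B}_R}|\nabla(f-\tilde f)|^2-(1+2\eps)|\tilde f(0)|^2.
\end{multline}
To see this put $\alpha:=\tilde f(0)$, $u:=f-\tilde f$ and $e:=\|\nabla\tilde f\|_{L^2(\mathsf{B}_R)}$. Then $\int_{\mathsf{B}_R}|\nabla f|^2=e^2+\|\nabla u\|_2^2$. On a fixed ball containing the supports of the potentials, the mean value property gives $|\tilde f-\alpha|+|\nabla\tilde f|\le CR^{-3/2}e$. Hence the left hand side of (\ref{E:local}) differs from $e^2+q^{\hat a,\hat v-\hat\sigma}(\alpha+u)$ by at most $CR^{-3/2}e(|\alpha|+\|\nabla u\|_2+e)$. Now (iii) implies (\ref{E:local}).

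\begin{proof}[Proof of Theorem \ref{T:counter}]
We construct pairs $(a_k,v_k)$ vanishing outside $\mathsf{B}_1$ and functions $\sigma_k\ge0$ with two properties. First, $\sigma_k$ is a positive constant on each of finitely many disjoint balls in $\mathsf{B}_1$ and zero elsewhere, and $a_k$, $v_k$ vanish on these balls. Second, for some $c_k>0$,
\begin{equation}\label{E:induction}
q^{a_k,v_k-\sigma_k}(f)\ge c_k\|\nabla f\|_2^2,\qquad f\in\dot H^1.
\end{equation}
By Hardy's inequality we can start with $a_0=0$, $v_0=0$ and $\sigma_0=\frac18\one_{\mathsf{B}_1}$. Write $m_k:=\int\sigma_k$, so that $m_0<1$. Fix $g\in C_c^\infty(\R^3)$ with $g=1$ on $\mathsf{B}_1$.

Suppose that stage $k$ is given. Let $0<\eps=\eps_k\le2^{-k-1}$, to be specified below, and take $\hat a,\hat v,\hat\sigma,\hat u$ from Lemma \ref{L:cell}. Given $\delta>0$, Vitali's theorem provides finitely many disjoint balls $\mathsf{B}^j$, with centers $x_j$ and radii $R_j\le\delta$, each inside one of the balls of $\sigma_k$, such that
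\[s_j:=\int_{\mathsf{B}^j}\sigma_k\quad\text{satisfies}\quad\sum_js_j\ge(1-\eps)m_k.\]
Let $a^j,v^j,\sigma^j,u^j$ be $\hat a,\hat v,\hat\sigma,\hat u$, dilated by $r_j:=s_j/(1+2\eps)$ and translated to $x_j$. We have $r_j/R_j\le C\delta^2$ with $C$ depending only on $\sigma_k$. So for small $\delta$ these functions are supported in $\mathsf{B}^j$, and (\ref{E:local}) holds with $R=R_j/r_j$ and $\tau=c_k/2$. Set
\[a_{k+1}:=a_k+\sum_ja^j,\quad v_{k+1}:=v_k+\sum_jv^j,\quad\sigma_{k+1}:=\sum_j\sigma^j,\quad f_{k+1}:=\sum_ju^j.\]
Since $\|f_{k+1}\|_2^2=\|\hat u\|_2^2\sum_jr_j^3$, we may also choose $\delta$ so small that $\|f_{k+1}\|_2\le2^{-k}$. We have $m_{k+1}=\sum_jr_j$. By Lemma \ref{L:cell} (i) and (ii),
\begin{gather}
\tfrac{1-\eps_k}{1+2\eps_k}\,m_k\le m_{k+1}\le m_k,\qquad\|a_{k+1}-a_k\|_2^2+\|v_{k+1}-v_k\|_1\le\eps_k,\label{E:sizes}\\
q^{a_{k+1},v_{k+1}}(g+f_{k+1})\le q^{a_k,v_k}(g)-\tfrac13m_{k+1}.\label{E:drop}
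\end{gather}

To verify (\ref{E:induction}) at stage $k+1$, let $\tilde f$ arise from $f\in\dot H^1$ by harmonic replacement in each $\mathsf{B}^j$. Since $\sigma_k$ is constant on $\mathsf{B}^j$, the mean value property gives
\[(1+2\eps)r_j|\tilde f(x_j)|^2=s_j|\tilde f(x_j)|^2\le\int_{\mathsf{B}^j}\sigma_k|\tilde f|^2.\]
Apply the dilated form of (\ref{E:local}) in each $\mathsf{B}^j$. Outside these balls $f=\tilde f$, the potentials are unchanged and $\sigma_{k+1}=0\le\sigma_k$. Therefore
\begin{align*}
q^{a_{k+1},v_{k+1}-\sigma_{k+1}}(f)&\ge q^{a_k,v_k-\sigma_k}(\tilde f)-\tfrac{c_k}2\|\nabla\tilde f\|_2^2+\tfrac c2\|\nabla(f-\tilde f)\|_2^2\\
&\ge\tfrac12\min(c_k,c)\|\nabla f\|_2^2.
\end{align*}

It remains to specify $\eps_k$. The increment $a_{k+1}-a_k$ lives where $a_k=0$. So by (\ref{E:sizes}), passing from stage $k$ to stage $k+1$ changes the energy of a test function $f$ by at most
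\[2\eps_k^{1/2}\|f\|_\infty\|\nabla f\|_2+\eps_k\|f\|_\infty^2.\]
We choose $\eps_k$ so small that this is at most $2^{-k}$ for the functions $g+f_1,\dots,g+f_k$ already constructed.

By (\ref{E:sizes}), $a_k\to a$ in $L^2$, $v_k\to v$ in $L^1$ and $m_k\to m>0$. The limits have compact support, and $\diverg a=0$. For test functions $f$ we have $q^{a,v}(f)=\lim_kq^{a_k,v_k}(f)$, which is nonnegative by (\ref{E:induction}). On the other hand, $g+f_k\to g$ in $L^2$, while (\ref{E:drop}) and the choice of the $\eps_k$ give
\[\limsup_{k\to\infty}q^{a,v}(g+f_k)\le q^{a,v}(g)-\tfrac13m.\]
A nonnegative closable form is lower semicontinuous on its domain with respect to $L^2$-convergence. Hence $q^{a,v}$ is not closable, and $a$ and $v/2$ have the asserted properties.
\end{proof}

\end{document}
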